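# A short proof that memoryless stopping rules are asymptotically suboptimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin (2007) showed that in full-information selection with a rank-dependent loss, memoryless threshold rules remain strictly suboptimal as the number of observations grows. For Robbins' problem this answered a question of Bruss. We give a short elementary proof, in which a memoryless rule is compared with two variants that raise or lower the threshold after seeing a cluster of observations. The proof uses no optimal stopping theory. It applies equally to finite samples and to the Poisson model, and it removes the growth assumption on the loss.

## 1. The theorem

Let $q:\mathbb N\to[0,\infty)$ be nondecreasing, with $q(1)<q(\infty):=\sup_r q(r)\le\infty$. Independent observations $X_1,\dots,X_n$ from a known continuous distribution, which we may take to be uniform, are revealed one at a time. A stopping rule $\tau$ selects one of them on arrival. Its *risk* is
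$$L(\tau)=\mathbb E\,q(R_\tau),$$
where $R_\tau$ is the rank of the selected observation among all $n$, the smallest having rank 1. Robbins' problem is the case $q(r)=r$, and the best-choice problem is the case $q(r)=\mathbf 1(r>1)$.

A rule is *memoryless* if it selects the first $X_j\le d_j$, for a fixed nondecreasing sequence $(d_j)$, and selects $X_n$ if there is none. Let $V_n(\mathcal F)$ and $V_n(\mathcal M)$ be the infima of the risk over all rules and over memoryless rules. Both are nondecreasing in $n$; the standard argument is recalled in the appendix. Denote their limits by $V_\infty(\mathcal F)$ and $V_\infty(\mathcal M)$.

In the *Poisson model*, the observations are the points $(t,x)$ of a unit-rate Poisson process on $(0,1]\times[0,\infty)$. They are revealed in order of time $t$ and ranked by height $x$. Making no selection counts as rank $\infty$. A memoryless rule selects the first point with $x\le f(t)$, for a nondecreasing *threshold* $f:[0,1)\to[0,\infty)$. The corresponding infima are $V(\mathcal F)$ and $V(\mathcal M)$.

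**Theorem.**

1. *If $V_\infty(\mathcal F)<\infty$, then $V_\infty(\mathcal F)<V_\infty(\mathcal M)$.*
2. *If $V(\mathcal F)<\infty$, then $V(\mathcal F)<V(\mathcal M)$.*

### Previous work

Memoryless rules for Robbins' problem were studied by Bruss and Ferguson [4] and by Assaf and Samuel-Cahn [1]. In that problem $V_\infty(\mathcal M)\le 7/3$, and Bruss [3] asked whether $V_\infty(\mathcal F)<V_\infty(\mathcal M)$.

The theorem is due to Gnedin [5, Proposition 8 and Section 4], under the standing assumption
$$\limsup_{r\to\infty}q(r+1)/q(r)<\infty. \tag{1}$$
His proof introduces the value function on an infinite-dimensional space of histories and establishes its scaling, continuity and monotonicity properties (Lemmas 4–7 there). From it he constructs the optimal stopping boundary and observes that this boundary depends on the history. Part 1 is then deduced from part 2 by showing, through an embedding and a truncation of the loss, that the finite-sample values converge to the Poisson values.

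Later papers [2, 7, 8, 9] refer to [5] for this result, and I know of no other proof for general $q$. For Robbins' problem, Meier and Sögner [9] report a rule with risk $2.32614$, below the numerical estimate $2.3266$ for $V_\infty(\mathcal M)$. Gnedin and Carreira analyse memoryless rules for the best-choice problem in [6], and the optimality equation for truncated losses in [7].

### What is new

The main contribution is the proof. It compares explicit rules on the same sample, using independence and the Poisson approximation to the binomial distribution. It needs no value function, no optimal rule, and no convergence of the finite problems to the Poisson problem. It works with a minimising sequence, so it also does not need the infimum $V(\mathcal M)$ to be attained.

Two strengthenings come with it.

* Assumption (1) is dropped. For example, let $q(r)$ be the largest factorial not exceeding $r$. Then (1) fails, but the values are finite because $q(r)\le r$.
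* One bit of memory already suffices to beat all memoryless rules.

The idea that many earlier observations just above the current one make stopping attractive comes from Bruss and Ferguson [4, Section 5]. Gnedin [5] uses it, through the value function, for unbounded $q$. Step 3 below is a direct form of that idea, uniform in $n$. Step 4 extends the familiar fact that a non-record should never be accepted in the best-choice problem (see [6]). Step 2 is a simple memoryless counterpart of [5, Proposition 3]. The other results of [5], such as the description of the optimal rule and the convergence of the values, are neither used nor reproved here.

## 2. Set-up

In the finite problem, take the $X_j$ uniform on $[0,n]$ and represent $X_j$ by the point $(j/n,X_j)$. A memoryless rule then selects the first point with $x\le f(t)$, for a nondecreasing threshold $f:[0,1)\to[0,\infty)$. If it has selected nothing before time 1, it takes the last point.

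We prove both parts at once. For part 1, *model $n$* is this $n$-point model. For part 2, *model $n$* is the Poisson model for every $n$. In both cases the following facts hold for each fixed $s\in(0,1)$.

**(P1)** The points arriving by time $s$ are independent of those arriving after $s$.

**(P2)** The point of any given rank arrives by time $s$ with probability at most $s$.

**(P3)** Fix a bounded rectangle of area $A$ in $(0,1]\times[0,\infty)$, and disjoint subrectangles of areas $A_1,\dots,A_\ell$. The probability that the subrectangles contain exactly $k_1,\dots,k_\ell$ points, and the rest of the rectangle contains none, tends to
$$e^{-A}\prod_{i=1}^{\ell}\frac{A_i^{k_i}}{k_i!}\qquad(n\to\infty).$$

Fact (P3) is exact in the Poisson model. In the $n$-point model it is the usual Poisson limit: for large $n$, the counts in disjoint rectangles $I_i\times J_i$ have joint generating function
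$$\prod_{j=1}^n\Big(1+\frac1n\sum_i(z_i-1)|J_i|\,\mathbf 1(j/n\in I_i)\Big)\longrightarrow\exp\Big(\sum_i(z_i-1)|I_i||J_i|\Big).$$

A *one-switch rule* follows a threshold $f$, except that it changes to another threshold $g$ after a fixed time $s$ if a specified event, determined by the points up to time $s$, has occurred. Memoryless rules are the case $g=f$.

**Proposition.** *Let $\tau_n$ be a memoryless rule in model $n$, and suppose that $L(\tau_n)\to v<\infty$. Then there are one-switch rules $\sigma_n$ with $\liminf_n L(\sigma_n)<v$.*

The theorem follows at once. If the memoryless value, $V_\infty(\mathcal M)$ or $V(\mathcal M)$, is infinite, there is nothing to prove. Otherwise apply the proposition to memoryless rules whose risks tend to that value.

## 3. Proof of the proposition

Subtracting a constant from $q$, we may assume $q(1)=0$, so that $q(\infty)>0$. Put $q(0)=0$. Let $f_n$ be the threshold of $\tau_n$. Suppose, for a contradiction, that
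$$\liminf_n L(\sigma_n)\ge v\quad\text{for every sequence of one-switch rules }\sigma_n. \tag{2}$$
Throughout, all other parameters are held fixed as $n\to\infty$.

**The comparison.** For $s\in(0,1)$, $c>0$ and $m\in\mathbb N$, let $W=W(s,c,m)$ be the following event:

> Among the points arriving by time $s$, none has height at most $c$, and exactly $m$ have height in $(c,c+1]$.

Call these $m$ points the *wall*. Every point higher than $c+1$ then has rank greater than $m$.

Let $\sigma_n$ follow $f_n$, but switch to a threshold $g_n$ after time $s$ if $W$ occurs. Put
$$D=q(R_{\tau_n})-q(R_{\sigma_n}),$$
so that $D=0$ off $W$. Suppose that for infinitely many $n$ we have $D\ge Y$ on $W$, where $Y$ is integrable and depends only on the points after time $s$. By (P1),
$$L(\tau_n)-L(\sigma_n)\ge\mathbb P(W)\,\mathbb EY .$$
By (P3), $\mathbb P(W)$ has a positive limit. Hence (2) gives, along those $n$,
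$$\limsup_n\mathbb EY\le0. \tag{3}$$

After two preliminary steps, we apply (3) twice. Raising the threshold to the wall will show that $q$ is bounded and that $f_n$ becomes high before time 1. Lowering the threshold to the wall will show that this is impossible.

### Step 1. The thresholds start low

*There are $\varepsilon\in(0,1)$ and $a>0$ such that $f_n(\varepsilon)\le a$ for infinitely many $n$.*

First, $v<q(\infty)$. This is clear if $q$ is unbounded. If $q$ is bounded, consider the constant threshold 1. It achieves rank 1 whenever exactly one point has height at most 1. So (2) and (P3) give $v\le(1-e^{-1})q(\infty)$.

If the claim fails, then $f_n(\varepsilon)\to\infty$ for every $\varepsilon\in(0,\frac12)$. The rectangle $(\varepsilon,2\varepsilon]\times[0,f_n(\varepsilon)]$ then contains a point with probability tending to 1, and in that case $\tau_n$ stops by time $2\varepsilon$. By (P2),
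$$\mathbb P(R_{\tau_n}\le m)\le 2\varepsilon m+o(1).$$
Since $\varepsilon$ is arbitrary, this probability tends to 0. Thus $v\ge q(m)$ for every $m$, contradicting $v<q(\infty)$.

From now on we consider only those $n$ for which $f_n(\varepsilon)\le a$.

### Step 2. The loss cannot grow too fast

*For every $\lambda>0$,*
$$\Phi(\lambda):=\sum_{k\ge2}q(k)\frac{\lambda^k}{k!}<\infty .$$

Put $b=a+\lambda/\varepsilon$. Consider the event that exactly $k$ points have height at most $b$ and that all of them lie in $(0,\varepsilon]\times(a,b]$. On this event $\tau_n$ rejects all $k$ points, so $R_{\tau_n}>k$. These events are disjoint for different $k$, and their probabilities tend to $e^{-b}\lambda^k/k!$. Fatou's lemma gives $v\ge e^{-b}\Phi(\lambda)$, as required.

Since the series starts at $k=2$, we also have $\Phi(\lambda)=O(\lambda^2)$ as $\lambda\to0$.

### Step 3. Raising the threshold

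*Let $0<s<t<1$. If $f_n(t)\le c-1$ for infinitely many $n$, then*
$$q(\infty)\,(t-s)\le e^{\lambda}\,\Phi(\lambda),\qquad\text{where }\lambda=(1-s)(c+1). \tag{4}$$

For those $n$, use the comparison with $W=W(s,c,m)$ and
$$g_n=\max(f_n,c).$$
Let $N$ be the number of points in $(s,1]\times[0,c]$. Let $G$ be the event that $(s,1]\times[0,c+1]$ contains exactly one point and that this point lies in $(s,t]\times(c-1,c]$. On $W$ we have two bounds.

* If the rules make different selections, then $\sigma_n$ stops first, at height at most $c$. All points that low arrive after time $s$, so $R_{\sigma_n}\le N$. Hence $D\ge-q(N)$, and this also holds if the selections agree.
* If $G$ occurs, then $\sigma_n$ selects the point specified by $G$, which has rank 1. The rule $\tau_n$ rejects both that point and the wall, so $R_{\tau_n}>m$. Hence $D\ge q(m)$.

So (3) applies to $Y=q(m)\mathbf 1_G-q(N)$.

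By (P3), $\mathbb P(G)\to(t-s)e^{-\lambda}$. The count $N$ is binomial or Poisson, and its mean tends to $(1-s)c<\lambda$. For large $n$ we therefore have $\mathbb P(N=k)\le(\mathbb EN)^k/k!\le\lambda^k/k!$ for all $k$, whence $\mathbb Eq(N)\le\Phi(\lambda)$. Now (3) yields
$$q(m)(t-s)e^{-\lambda}\le\Phi(\lambda).$$
Letting $m\to\infty$ proves (4).

We draw two conclusions.

**(a) The loss $q$ is bounded.** Apply (4) with $s=\varepsilon/2$, $t=\varepsilon$ and $c=a+1$. The right side is finite by Step 2.

**(b) There is $t\in(\varepsilon,1)$ such that $f_n(t)>a+2$ for all large $n$.** Take $s=1-2\delta$, $t=1-\delta$ and $c=a+3$. The left side of (4) is $q(\infty)\delta$, while the right side is $O(\delta^2)$. So (4) is false for small $\delta>0$. For such $\delta$, the inequality $f_n(t)\le a+2$ can hold for only finitely many $n$.

### Step 4. Lowering the threshold

Take $t$ from (b), fix $u\in(t,1)$, and let $n$ be large. Use the comparison with $W=W(\varepsilon,a,m)$ and
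$$g_n=\min(f_n,a+1).$$
Let $H$ be the event that $(\varepsilon,1]\times[0,a+2]$ contains exactly two points, the first in $(t,u]\times(a+1,a+2]$ and the second in $(u,1]\times[0,a]$. By (P3), $\mathbb P(H)\to p$ for some $p>0$ that does not depend on $m$.

On $W$ neither rule stops by time $\varepsilon$, and again we have two bounds.

* If the rules make different selections, then $\tau_n$ stops first, at height above $a+1$, so $R_{\tau_n}>m$. Hence $D\ge q(m)-q(\infty)$, and this also holds if the selections agree.
* If $H$ occurs, then by (b) the rule $\tau_n$ stops no later than the first of the two points. It therefore stops at height above $a+1$, so $R_{\tau_n}>m$. The rule $\sigma_n$ selects the second point, which has rank 1. Hence $D\ge q(m)$.

So (3) applies to $Y=q(m)-q(\infty)\mathbf 1_{H^c}$, which is bounded by (a). It yields
$$q(m)\le(1-p)\,q(\infty)\qquad\text{for every }m.$$
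Since $0<q(\infty)<\infty$, letting $m\to\infty$ gives a contradiction. This proves the proposition and the theorem. $\qquad\blacksquare$

**Remark.** For unbounded losses the proof already ends at conclusion (a). For Robbins' problem Step 2 is also immediate, so Bruss's question is answered by Step 1 and a single application of (4). Large walls are very unlikely, so the argument does not give a numerically useful bound on the gap.

## Appendix. Existence of the limits

For completeness we recall why $V_n\le V_{n+1}$ for both classes of rules; see [4] and [1, Theorem 2.4].

Take a rule for $n+1$ uniform observations, and condition on the index $J$ and value $y$ of the largest one. The other $n$ observations are independent and uniform on $[0,y]$. Run the rule on them with $y$ inserted at position $J$. Disregard any instruction to select $y$, and take the last of the $n$ observations if no earlier one has been selected. For a memoryless rule this amounts to deleting the $J$th threshold, so the new rule is again memoryless.

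If the original rule does not select $y$, the new rule selects the same observation, with the same rank. Otherwise the original rule has rank $n+1$ and the new rule has rank at most $n$. Thus the conditional risk of the original rule is at least $V_n$. Averaging over $(J,y)$ gives $V_n\le V_{n+1}$.
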